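\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\TT}{{\mathbb{T}}}
\newcommand{\Hk}{{\mathcal{H}}}
\newcommand{\Rel}{{\mathcal{R}}}
\newcommand{\PP}{{\mathcal{P}}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\mexp}{\widetilde{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark} \newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Modular Abelian Varieties of Small Modular Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

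\begin{abstract}
We prove lower bounds for the modular degree of a newform quotient $A$ of
$J_0(N)$ that are uniform in the dimension of $A$. They apply to every large
level that is exactly divisible by some prime. If $N$ is square free, the
modular exponent of $A$ exceeds a fixed power $N^\delta$, unless $N$ is prime
and $A$ is an entire Atkin-Lehner eigenspace. An odd modular exponent always
exceeds $N^\delta$. The modular number grows at least exponentially with the
smaller of the dimension of $A$ and its codimension in the toric part. These
results rest on a rigidity theorem. At prime level it says that every
endomorphism of $J_0(N)$ of norm $K\le N^\delta$ is a combination of Hecke
and Atkin-Lehner correspondences of total degree at most $K^2$.
\end{abstract}
\maketitle

An optimal elliptic curve $E$ of conductor $N$ comes with a map
$X_0(N)\to E$, whose degree measures the congruences between the newform of
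$E$ and the other forms of level $N$. The same invariant exists in every
dimension. If $A$ is the optimal quotient of $J_0(N)$ attached to a newform,
then $A^\vee$ meets the kernel of $J_0(N)\to A$ in a finite group. The order
$n_A$ of this group is the {\em modular number} of $A$, and its exponent
$\mexp_A$ is the {\em modular exponent}. For an elliptic curve $\mexp_A$ is the
modular degree, and in general it divides the congruence exponent
(see \cite{ARS}).

How small can these invariants be? Mazur deduced from the irreducibility of
the theta divisor that $n_A>1$ for every proper quotient, so that the spectrum
of the Hecke algebra is connected (see \cite{Maz}). For elliptic curves Watkins
proved $\mexp_E\gg N^{7/6-\eps}$ by estimating periods (see \cite{Wat}).
Calegari and Emerton \cite{CE} restricted the conductors of elliptic curves of
odd modular degree. Yazdani \cite{Yaz} treated higher dimensions, and showed
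that an absolutely simple $A$ with odd congruence number has at most two bad
primes. Dummigan and Krishnamoorthy \cite{DK} obtained powers of $2$ in $n_A$
from Atkin-Lehner involutions. In large dimension, however, an analogue of
Watkins's bound must have exceptions. When $N$ is prime, the quotients
$J_0(N)/(w_N\mp1)J_0(N)$ have modular exponent at most $2$, and they are
expected to be simple for almost all $N$ (see \cite{LS}, \cite{Mar}).

We show that among semistable varieties there are no other exceptions. There
is an absolute constant $\delta>0$ such that
\[ \mexp_A>N^\delta \]
for every newform quotient of large square free level, apart from the two just
described (theorem \ref{semistable}). More generally, let $N$ be large and
exactly divisible by a prime $p$. If $\mexp_A\le N^\delta$, then $\mexp_A$ is
even, no other prime divides $N$ exactly, and the Galois orbit of the newform
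is defined by local conditions at the bad primes (theorem \ref{exponent}). We
also make Mazur's connectedness theorem quantitative. If $g$ is the dimension
of the $p$-new part of $J_0(N)$ and $d=\min(\dim A,\,g-\dim A)$, then
\[ n_A\ \ge\ \left(\frac dg+N^{-\delta}\right)^{-2d} \]
(theorem \ref{number}). The Jacobian of $X_0(N)/w_N$ attains this bound up to
a factor $e^{o(d)}$.

Behind both results is a description of all endomorphisms of small norm
(theorem \ref{rigidity}). For $N$ prime, Mazur proved that $\End(J_0(N))$ is the
Hecke algebra $\TT$. This does not say how an endomorphism is expressed through
Hecke operators, since a long combination could have small eigenvalues by
cancellation. We prove that cancellation produces nothing new. If the
eigenvalues of $t\in\TT$ are bounded by $K\le N^\delta$, then
\[ t=\sum_n(a_n+b_nw_N)C_n,\qquad \sum_n(a_n^2+b_n^2)\deg C_n\le K^2, \]
where $a_n,b_n\in\ZZ$ and $C_n$ is the correspondence of cyclic $n$-isogenies
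(corollary \ref{primelevel}).

The idea is that such a $t$ acts on supersingular points by a sparse matrix, so
its commutation with the Hecke operators is a short linear relation among
quaternary theta series. We show that for almost all the lattices involved,
such a relation forces two of them to be commensurable with small index. This is
an arithmetic relative of Wolpert's theorem that a generic flat torus is
determined by its spectrum \cite{Wol}; see also \cite{GL}, where a maximal order
is recovered from its theta series. The proof of genericity adapts the
non-divergence method of Margulis (see \cite{EM}). For the modular number we
also use an entropy inequality of Anari, Oveis Gharan, and Vinzant \cite{AOV}.
Our $\delta$ is effective but very small, so for elliptic curves we do not
improve on \cite{Wat}. We do not treat levels in which every prime occurs at
least twice.

Section \ref{Prelims} transfers the problem to the Brandt module. Section
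\ref{Endos} proves the rigidity theorem. Section \ref{Varieties} applies it,
first to the modular exponent and then to the modular number.

\section{Preliminaries}
\label{Prelims}
Throughout, $p$ is a prime that divides $N$ exactly, and $N$ is larger than an
absolute constant. Implied constants are absolute, except that they may depend
on $\eps$. We write $\omega(n)$ and $\tau(n)$ for the numbers of prime factors
and of divisors of $n$. Section \ref{Endos} uses two small absolute constants:
first $\eta$ is chosen, and then $\delta_1$ is chosen small in terms of $\eta$.

\subsection{Modular Numbers}
Put $J=J_0(N)$. Given a nonempty Galois stable set of weight two newforms of
level $N$, let $I\subset\TT$ be its annihilator. We call $A=J/IJ$ a {\em new
quotient}. It is simple when the set is the orbit of one newform $f$, and we then
write $A=A_f$. Let $\phi:J\to A$ be the projection and
$\psi=\phi\phi^\vee:A^\vee\to A$. Thus $n_A$ and $\mexp_A$ are the order and the
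exponent of $\ker\psi$. The idempotent
\[ e_A=\phi^\vee\psi^{-1}\phi\in\End(J)\otimes\QQ \]
cuts out the given newforms, and $\mexp_Ae_A\in\End(J)$. By strong multiplicity
one, $e_A$ is a rational combination of the $T_n$ with $(n,N)=1$.

\subsection{Brandt Module}
Our reference for quaternion orders is \cite{Voi}. Let $B$ be the quaternion
algebra ramified at $p$ and $\infty$, and let $R\subset B$ be an Eichler order
of level $N/p$. Put
\[ G=\widehat B^\times,\qquad U=\QQ^\times\Rh^\times,\qquad
   V=B^\times\backslash G/U. \]
The group $U$ contains the centre of $G$, and has index $2^{\omega(N)}$ in the
normalizer of $\Rh$. The class of $x\in G$ in $V$ is written $[x]$, or just $x$.
Let $R_x=B\cap x\Rh x^{-1}$ and $\gamma_x=|R_x^\times|/2$, a divisor of $12$. By
Eichler's mass formula, $m=\sum_{x\in V}1/\gamma_x$ satisfies
$N/24\le m\ll N^{1+\eps}$. We give $V$ the probability measure
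$\mu(x)=1/(m\gamma_x)$. It is the image of the invariant measure on the compact
space $B^\times\backslash G$.

On $\ZZ[V]$ we use the inner product for which distinct points are orthogonal
and $\langle x,x\rangle=\gamma_x$. Let $X\subset\ZZ[V]$ be the sublattice of
degree zero, and let $g=|V|-1$ be its rank. It is orthogonal to
$\sum[x]/\gamma_x$.

For $x\in G$ let $\nu(x)$ be the positive rational number generating
$\nrd(x)\widehat\ZZ$. To $x,y\in G$ we attach the quadratic lattice
\[ L_{x,y}=B\cap y\Rh x^{-1},\qquad Q(v)=\nrd(v)\,\nu(x)/\nu(y). \]
Its isometry class depends only on $[x]$ and $[y]$, and conjugation shows that
it is symmetric in them. The form $Q$ is integral, primitive, and positive
definite. A Gram matrix $S$ of $Q(u+v)-Q(u)-Q(v)$ has determinant $N^2$, and
$NS^{-1}$ is integral. Put
\[ r_n(x,y)=\tfrac12\,\#\{v\in L_{x,y}:Q(v)=n\}. \]

\begin{lemma}
\label{short}
\begin{enumerate}
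\item If $(2n)^3<N$, then $r_n(x,y)\le3\tau(n)$.
\item For fixed $x$, the number of $y\in V$ such that $L_{x,y}$ contains a
nonzero $v$ with $Q(v)\le Y$ is $O(Y^{2+\eps})$.
\item The number of $x\in V$ such that $R_x$ contains a nonscalar element of
norm at most $Y$ is $O(N^\eps Y^3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The adjugate of $S$ is divisible by $N$, and hence so is the Gram determinant of
any three vectors. For vectors with $Q(v)=n$ this determinant is at most
$(2n)^3$. So in (1) all such vectors lie in a plane, and a definite binary form
represents $n$ at most $6\tau(n)$ times.

In (2) we have $[y]=[xh]$ with $h\in\Rh$ and $\nu(h)\le Y$. For a prime $q\ne p$,
the proportion of elements of $R_q$ with norm divisible by $q^j$ is at most
$(j+1)q^{-j}$. A coset $hR_q^\times$ of norm $q^j$ occupies a proportion at least
$q^{-2j}/4$. At $p$ there is one coset of each norm. Hence $\Rh$ contains
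$O(n^{1+\eps})$ cosets $h\Rh^\times$ with $\nu(h)=n$, which gives (2).

In (3), a quadratic order of discriminant $\Delta$, with $|\Delta|\le4Y$, embeds
optimally in $R_x$. By Eichler's formula the number of such $x$ is at most
$h(\Delta)\prod_{q\mid N}m_q$. The local factor $m_q$ is at most twice the number
of roots of a monic quadratic of discriminant $\Delta$ modulo a power of $q$
(see \cite[chapter 30]{Voi}). So the product is at most
$4^{\omega(N)}|\Delta|^{1/2}$, and we sum over $\Delta$.
\end{proof}

\subsection{Hecke Action}
Let $\Hk$ be the ring of functions $c:U\backslash G/U\to\ZZ$ of finite support.
It acts on $\ZZ[V]$, and on $X$, by
\[ c[x]=\sum_{h\in G/U}c(h)[xh]. \]
The adjoint of $c$ is $h\mapsto c(h^{-1})$, and its operator norm is at most
$\sum_{G/U}|c(h)|$. The ring $\Hk$ is the restricted tensor product of local
Hecke algebras $\Hk_q$. We have $\Hk_q=\ZZ[T_q]$ for $q\nmid N$, and
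$\Hk_p=\ZZ[\Pi]$, where $\Pi$ is the class of a uniformizer and $\Pi^2=1$.

From now on $T_n$ always has $(n,N)=1$. These operators are self-adjoint and
central in $\Hk$, and
\[ \langle T_nx,y\rangle=r_n(x,y),\qquad T_q^2=T_{q^2}+q. \]
By the Jacquet-Langlands correspondence $X\otimes\CC=\bigoplus\pi^U$, where $\pi$
runs over the transfers to $G$ of the newforms whose level divides $N$ and is
divisible by $p$. In particular $T_q$ has norm at most $2\sqrt q$ on
$X\otimes\RR$. Moreover $X$ is isomorphic, compatibly with the $T_n$, to the
character group of the toric part of $J$ at $p$ (see \cite[\S3]{Rib}).

\begin{lemma}
\label{transfer}
Let $A$ be a new quotient. Then $e=e_A$ acts on $X\otimes\RR$ as an orthogonal
projector of rank $\dim A$ that commutes with the $T_n$. Furthermore
\[ \mexp_A\,eX\subset X,\qquad n_A\ge[eX:X\cap eX]^2. \]
\end{lemma}
\begin{proof}
Only the last inequality needs an argument. The variety $A$ has purely toric
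reduction at $p$, and $\psi$ is symmetric. By $p$-adic uniformization, $\deg\psi$
is therefore the square of the order of the cokernel of the map
$X(A)\to X\to X(A^\vee)$ on character groups (see \cite{CS}). The first arrow has
image in $X\cap eX$. The second has the same kernel as $e$, so it embeds $eX$ in
$X(A^\vee)$.
\end{proof}

\section{Endomorphisms of Small Norm}
\label{Endos}
Define the {\em size} $s(h)$ of $h\in G$ to be the least positive integer $D$ with
\[ D\,h\Rh h^{-1}\subset\Rh\qquad\text{and}\qquad D\,h^{-1}\Rh h\subset\Rh. \]
It depends only on $UhU$, and satisfies $s(h^{-1})=s(h)$ and
$s(hh')\le s(h)s(h')$. This section is devoted to the following theorem.

\begin{thm}
\label{rigidity}
There is an absolute constant $\delta_1>0$ such that the following holds for
large $N$, with $K=N^{\delta_1}$. Let $t$ be an endomorphism of $X$ that commutes
with the $T_n$ and whose adjoint $t^*$ preserves $X$. If $\|t\|\le K$, then $t$
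is induced by some $c\in\Hk$, supported on elements of size at most $K^6$, with
\[ \sum_{h\in G/U}c(h)^2\le\|t\|^2. \]
\end{thm}

\subsection{Generic Pairs}
Let $L=L_{x,y}$. We rescale the metric by putting $|v|^2=Q(v)/\sqrt N$, so that
$L$ has covolume $1/4$. Let $S^2L\subset L\otimes L$ be the lattice spanned by the
tensors $v^2=v\otimes v$, with the induced metric. The form $Q$ extends to a
linear surjection $S^2L\to\ZZ$ of norm $2\sqrt N$. Its kernel $\Rel(L)$ therefore
has rank $9$ and covolume $\asymp\sqrt N$. The elements of $\Rel(L)$ are the
linear relations among the coefficients of $Q$. We call the pair $(x,y)$, and the
lattice $L$, {\em generic} if
\begin{enumerate}
\item[(G1)] every nonzero $v\in L$ has $|v|\ge N^{-\eta}$, and
\item[(G2)] every nonzero $P\in\Rel(L)$ has $|P|>N^{1/20}$.
\end{enumerate}

\begin{prop}
\label{generic}
The pairs that are not generic have measure $O(N^{-\eta})$ in $V\times V$.
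\end{prop}
\begin{proof}
By lemma \ref{short}(2), condition (G1) fails with probability
$O(N^{-4\eta+\eps})$.

For (G2), choose a prime $r\nmid N$ between $N^\eta$ and $2N^\eta$. Let $h\in G$
equal $\left(\begin{smallmatrix}0&1\\r&0\end{smallmatrix}\right)$ at $r$ and $1$
elsewhere. Take $(x,y)$ at random in $(B^\times\backslash G)^2$, and put
$L=L_{x,y}$ and $L'=L_{xh,yh}$. These lattices lie in the same quadratic space,
and each contains $r$ times the other. Since $h^2$ is central, the measure
preserving map $(x,y)\mapsto(xh,yh)$ exchanges them.

Let $W_Y(L)$ be the rational span of the elements of $\Rel(L)$ of length at most
$Y$. Then
\begin{equation}
\label{sandwich}
W_Y(L)\subset W_{r^2Y}(L')\subset W_{r^4Y}(L).
\end{equation}
Fix $Y$ and $1\le k\le8$, and write $W=W_{r^2Y}(L)$. Let $\mathcal E$ be the event
that $\dim W=k$ and that the covolume of $W\cap\Rel(L')$ is at most that of
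$W\cap\Rel(L)$. We claim that $\mathcal E$ has probability $O(1/r)$.

The map $v\mapsto y^{-1}vx$ identifies $L\otimes\ZZ_r$ with $M_2(\ZZ_r)$, and $Q$
with a unit times the determinant. It identifies $L'\otimes\ZZ_r$ with
$\lambda(r)M_2(\ZZ_r)$, where $\lambda(z)$ is conjugation by
$\mathrm{diag}(1,z)$. Let $\mathbf w$ generate $\bigwedge^k(W\cap\Rel(L))$, and let
$\overline{\mathbf w}\ne0$ be its reduction modulo $r$. If $\overline{\mathbf w}$ has
a nonzero component of positive weight for $\lambda$, then
$\mathbf w\notin\bigwedge^k\Rel(L')$, and the covolume strictly increases.

Right translation of $(x,y)$ by $\SL_2(\ZZ_r)^2$ preserves the measure and fixes
$L$ and $W$. It moves $\overline{\mathbf w}$ by the action of $\SL_2\times\SL_2$ on
\[ \Rel(L)\otimes\FF_r\simeq\Sym^2\boxtimes\Sym^2, \]
which is absolutely irreducible. The components of positive weight of
$\sigma\overline{\mathbf w}$ are polynomials of bounded degree in
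$\sigma\in\SL_2\times\SL_2$. Suppose that they all vanish identically. Then the
span of the orbit of $\overline{\mathbf w}$ over $\overline\FF_r$ has no positive
weights. A Weyl element inverts $\lambda$, so it has no negative weights either.
Thus the diagonally embedded torus acts trivially on this span, and so does its
normal closure, which is the whole group. Then $\overline{\mathbf w}$ defines an
invariant subspace of dimension $k$, a contradiction. So one of the polynomials
is nonzero, and it vanishes on a proportion $O(1/r)$ of $\SL_2(\FF_r)^2$. This
proves the claim.

If $\dim W_Y(L)\ge k$ and $\dim W_{r^4Y}(L)\le k$, then \eqref{sandwich} shows that
$W_{r^2Y}(L)$ and $W_{r^2Y}(L')$ are equal and of dimension $k$. In that case
$\mathcal E$ holds for $(L,L')$ or for $(L',L)$. Therefore
\[ \Pr\bigl(\dim W_Y(L)\ge k\bigr)\le
   \Pr\bigl(\dim W_{r^4Y}(L)\ge k+1\bigr)+O(1/r). \]
Start from $Y=N^{1/20}$ and $k=1$, and apply this eight times. For small $\eta$ we
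have $(r^{32}N^{1/20})^9=o(\sqrt N)$, so $\Rel(L)$ cannot have nine independent
vectors of length at most $r^{32}N^{1/20}$. Hence (G2) fails with probability
$O(1/r)$.
\end{proof}

\subsection{Common Values}
Put $\rho=N^{4\eta}$ and $L(\rho)=\{v\in L:|v|\le\rho\}$. If $L$ is generic, the
vectors of a reduced basis have lengths between $N^{-\eta}$ and $O(N^{3\eta})$. In
such a basis $L(\rho)$ lies in a box with $O(\rho^4)$ points, whose sides are
$\gg N^\eta$ and $\ll N^{5\eta}$. The set $L(\rho)$ has $\asymp\rho^4$ points, and a
hypersurface of degree at most $4$ contains $O(\rho^4N^{-\eta})$ of them.

\begin{lemma}
\label{common}
Let $(L,Q)$ and $(L',Q')$ be generic, and let $1\le Z\le N^\eta$. Then one of the
following holds.
\begin{enumerate}
\item The number of $v\in L(\rho)$ with $Q(v)\in Q'(L')$ is $O(\rho^4/Z)$.
\item There is an isometry $\iota:L'\otimes\QQ\to L\otimes\QQ$ with
$[L:L\cap\iota L']\le Z$, such that $v=\pm\iota v'$ whenever $v\in L(\rho)$,
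$v'\in L'$, and $Q(v)=Q'(v')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set counted in (1). We may assume that it lies in no
hypersurface of degree at most $4$. Then there are $v_1,\dots,v_{10}\in\Sigma$
whose squares form a basis of $S^2L\otimes\QQ$. Choose $v_i'\in L'$ with
$Q'(v_i')=Q(v_i)$, and let $(v,v')$ be any further pair with $v\in L(\rho)$ and
$Q(v)=Q'(v')$.

By Cramer's rule, the linear relations among $v'^2$ and the $v_i'^2$ are spanned
by relations with integer coefficients of size $N^{O(\eta)}$. The corresponding
combination of $v^2$ and the $v_i^2$ lies in $\Rel(L)$ and has length
$N^{O(\eta)}$. By (G2) it vanishes. It follows that the $v_i'^2$ are independent,
and that the linear isomorphism $\Phi:v_i^2\mapsto v_i'^2$ sends $v^2$ to $v'^2$
for every such pair. Also $Q'\circ\Phi=Q$.

The $2\times2$ minors of $\Phi(v^2)$ are quartic forms in $v$ that vanish on
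$\Sigma$, so they vanish identically. Thus $\Phi$ carries one Veronese variety
onto the other, and induces an isomorphism of projective $3$-spaces over $\QQ$.
So $\Phi(v^2)=a(\iota^{-1}v)^2$ for a linear isomorphism $\iota$ and some
$a\in\QQ^\times$. Taking $v=v_1$ shows that $a$ is a square, and we may assume
$a=1$. Then $\iota$ is an isometry, and $v=\pm\iota v'$ for all pairs.

Finally, $\Sigma$ lies in $L\cap\iota L'$ and spans $L\otimes\QQ$. A lattice with
four independent vectors of length at most $\rho$ has
$O(\rho^4/\text{covolume})$ such vectors. So (1) holds if the index exceeds $Z$.
\end{proof}

We will compare theta series at integers that have no small prime factor.

\begin{lemma}
\label{sieve}
Let $L$ be generic, $K\le Z\le K^{27}$, and $D\le Z$. Fix a class in $L/DL$ on
which $Q$ is prime to $D$. Then $\gg\rho^4D^{-4}(\log N)^{-2}$ vectors
$v\in L(\rho)$ in this class have $Q(v)$ prime to $N$ and to all primes $q\le Z$.
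\end{lemma}
\begin{proof}
Put $F=2\pi^2\rho^4D^{-4}$. Let $\sigma(k)$ be the proportion of classes in $L/kL$
on which $k$ divides $Q$. It is multiplicative, and $1-\sigma(q)\ge(1-1/q)^2$,
since $1-\sigma(q)$ is the proportion of units in $R_q$. For square free
$k\le N^{\eta/4}$ prime to $D$, the number of $v\in L(\rho)$ in our class with
$k\mid Q(v)$ is
\[ \sigma(k)F\,\bigl(1+O(kDN^{-\eta})\bigr). \]
If $\delta_1/\eta$ is small, the fundamental lemma of the sieve
(see \cite[chapter 6]{FI}) gives $\gg F(\log N)^{-2}$ vectors for which $Q(v)$ has
no prime factor up to $Z$. Now let $q\mid N$ with $q>Z$. The form $Q$ is nonzero
modulo $q$, so it vanishes modulo $q$ at $O(F(q^{-1}+DN^{-\eta}))$ of our vectors.
There are $O(\log N)$ such primes, and their total contribution is negligible.
\end{proof}

\subsection{Free Points}
Put $Y_0=N^{\eta/100}$. Call two points of $V$ {\em close} if they have the form
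$[x]$ and $[xh]$ with $s(h)\le Y_0$. Call $x$ {\em free} if every
$\alpha\in B^\times$ with $s(x^{-1}\alpha x)\le Y_0$ is a scalar. A free point has
$\gamma_x=1$. We take $\delta_1$ so small that $K^{108}\le Y_0$.

\begin{lemma}
\label{free}
Each point is close to at most $N^{\eta/3}$ points, and the points that are not
free have measure $O(N^{-\eta/6})$.
\end{lemma}
\begin{proof}
If $s(h)=D$, then $h\Rh h^{-1}$ lies between $D\Rh$ and $D^{-1}\Rh$. There are at
most $D^{32}$ such lattices. So the number of cosets $hU$ of size at most $Y_0$ is
at most $2^{\omega(N)}Y_0^{33}\le N^{\eta/3}$. This proves the first assertion.

For such an $h$, let $V_h$ be the set of $x$ for which $x^{-1}\alpha x\in UhU$ for
some nonscalar $\alpha\in B^\times$. Take $x,y\in V_h$, with corresponding elements
$\alpha$ and $\beta$. After scaling $\beta$, the elements $x^{-1}\alpha x$ and
$y^{-1}\beta y$ lie in the same double coset of $\Rh^\times$. Then
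$\iota v=\beta v\alpha^{-1}$ is an isometry, and $D\iota L\subset L$ for
$L=L_{x,y}$ and $D=s(h)$.

For $v\in L(\rho)$, the tensor $(Dv)^2-(D\iota v)^2$ lies in $\Rel(L)$ and has
length at most $2D^2\rho^2$. If $L$ were generic, we would get $\iota v=\pm v$ on
$L(\rho)$. This set does not lie in two hyperplanes, so $\iota=\pm1$, and $\alpha$
would be a scalar. Hence no pair in $V_h\times V_h$ is generic. Proposition
\ref{generic} gives $\mu(V_h)\ll N^{-\eta/2}$, and we sum over $h$.
\end{proof}

Suppose that $x_1,x_2\in G$ are free and not close. If $\alpha\in B^\times$, and
$h,h'$ have size at most $\sqrt{Y_0}$, then the definitions give
\begin{equation}
\label{unique}
\alpha x_ih\in x_{i'}h'U\quad\Longrightarrow\quad
i=i'\ \text{ and }\ \alpha\in\QQ^\times.
\end{equation}
In this range, therefore, $[x_ih]$ determines $i$ and $hU$. This proves the
following.

\begin{cor}
\label{faithful}
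Let $c\in\Hk\otimes\CC$ be supported on elements of size at most $N^{\eta/200}$.
If $x_1$ and $x_2$ are free and not close, then
\[ \|c(x_1-x_2)\|^2\ge2\sum_{h\in G/U}|c(h)|^2. \]
Such pairs have measure $1-o(1)$. In particular, if $c$ kills $X$ then $c=0$.
\end{cor}

\subsection{Matching of Theta Series}
Let $t$ be as in theorem \ref{rigidity}. We first identify $t$ on half of $V$.

\begin{prop}
\label{matching}
There are $c\in\Hk$, satisfying the two bounds in theorem \ref{rigidity}, and
$V_0\subset V$ with $\mu(V_0)\ge1/2$, such that $(t-c)(x-x')=0$ for all
$x,x'\in V_0$.
\end{prop}
\begin{proof}
Choose $x_1,x_2,z_1,z_2\in V$ independently at random, and fix representatives in
$G$. Put $\epsilon_1=1$, $\epsilon_2=-1$, and
\[ a=t(x_1-x_2)=\sum a_y[y],\qquad b=t^*(z_1-z_2)=\sum b_u[u]. \]
These vectors are integral, so each has $O(K^2)$ nonzero coefficients. Since $t$
commutes with $T_n$, we have
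$\langle T_na,z_1-z_2\rangle=\langle T_n(x_1-x_2),b\rangle$. That is, for
$(n,N)=1$,
\begin{equation}
\label{theta}
\sum_{j,\,y}\epsilon_ja_y\,r_n(y,z_j)=\sum_{i,\,u}\epsilon_ib_u\,r_n(x_i,u).
\end{equation}
We call the pairs $(y,z_j)$ with $a_y\ne0$ the {\em left terms}, and the pairs
$(x_i,u)$ with $b_u\ne0$ the {\em right terms}.

Let $y^0$ be the projection of $[y]$ to $X\otimes\RR$. The probability that
$a_y\ne0$ is at most the mean of
$\langle a,y\rangle^2=\langle x_1-x_2,t^*y^0\rangle^2$, which is $O(K^2\mu(y))$.
Moreover $a$ is independent of $z_1$ and $z_2$. The same remarks apply to $b$. By
proposition \ref{generic} and lemma \ref{free}, the following conditions hold with
probability $1-o(1)$, and we assume them.
\begin{enumerate}
\item[(a)] The points $x_1,x_2,z_1,z_2$ are free, and no two of them are close.
\item[(b)] Every term is a generic pair, and its two points are not close.
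\end{enumerate}

Fix a left term $(y,z_j)$, a representative $y\in G$, and an integer $D\le K^6$.
Put $L=L_{y,z_j}$ and $Z=K^3D^4$. Apply lemma \ref{sieve} to the class defined by
$z_j^{-1}vy\equiv1\pmod{D\Rh}$, and apply lemma \ref{common} to $L$ and the lattice
of each term. The terms in case (1) of that lemma account for $O(K^2\rho^4/Z)$
vectors, which is fewer than the sieve provides. So we can choose $v\in L(\rho)$ in
our class such that $n=Q(v)$ is prime to $N$ and to all $q\le Z$, and such that
every term whose lattice represents $n$ is in case (2). Each such term has $r_n=1$.

Define $\kappa\in\Rh^\times$ to be $z_j^{-1}vy$ at the primes $q\le Z$, and $1$ at
the other primes. Then $\kappa\equiv1\pmod{D\Rh}$.

Consider a term $(y',z')$ that represents $n$, with its isometry $\iota$. A
similitude of the norm form of $B$ is given by $w\mapsto\beta w\alpha^{-1}$ or
$w\mapsto\beta\overline w\alpha^{-1}$, with $\alpha,\beta\in B^\times$. Hence
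$\iota L_{y',z'}=L_{\tilde y,\tilde z}$, where $([\tilde y],[\tilde z])$ is
$(y',z')$ in the first case and $(z',y')$ in the second. The lattices $L$ and
$L_{\tilde y,\tilde z}$ have the same covolume, so their intersection has the same
index $D'\le Z$ in both. Each therefore contains $D'$ times the other. Comparing
their right orders and their left orders, we get
\[ s(\tilde y^{-1}y)\le Z^2,\qquad s(\tilde z^{-1}z_j)\le Z^2, \]
and $Z^2\le\sqrt{Y_0}$. In the second case $y'$ would be close to $z_j$, contrary
to (a) or (b). So we are in the first case, with $\tilde y=\alpha y'$ and
$\tilde z=\beta z'$. Since $\iota$ is an isometry,
$\nu(\tilde y)/\nu(\tilde z)=\nu(y)/\nu(z_j)$.

Put $h=\tilde y^{-1}y$. The adelic vector $z_j\kappa y^{-1}$ lies in
$\tilde z\Rh\tilde y^{-1}$, because at $q\le Z$ it equals
$v\in L_{\tilde y,\tilde z}$, and at $q>Z$ the two lattices agree. So
$\tilde z^{-1}z_j\kappa h^{-1}$ lies in $\Rh$ and has $\nu=1$, which makes it a
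unit. We have shown that
\begin{equation}
\label{position}
y=\tilde yh,\qquad \tilde z\in z_j\kappa h^{-1}\Rh^\times,\qquad s(h)\le Z^2.
\end{equation}

Suppose that $(y',z')$ is a left term. By (a), $z'=z_j$ and $\beta$ is a scalar.
Then \eqref{position} gives $h\in U$, so $[y']=[y]$. Thus the left side of
\eqref{theta} equals $\epsilon_ja_y\ne0$, and some right term $(x_i,u)$ represents
$n$. For it we have $y=\alpha x_ih$. By \eqref{unique}, $y$ determines $i$, and
determines $h$ up to $\QQ^\times$. By \eqref{position} we have
$u=[z_j\kappa h^{-1}]$. So exactly one right term represents $n$, and
\begin{equation}
\label{coefficient}
\epsilon_ja_y=\epsilon_i\,b_{[z_j\kappa h^{-1}]}.
\end{equation}

We use this twice. Taking $D=1$ shows that every point in the support of $a$ has
the form $[x_ih]$ with $s(h)\le K^6$. Now take any $i$ and $h$ with $s(h)\le K^6$
and $a_{[x_ih]}\ne0$, and repeat the argument with $y=x_ih$ and $D=s(h)$. By
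\eqref{unique} it returns the same $i$ and, up to a scalar, the same $h$. This time
$h\kappa h^{-1}\in\Rh^\times$, so \eqref{coefficient} becomes
\begin{equation}
\label{both}
\epsilon_i\,a_{[x_ih]}=\epsilon_j\,b_{[z_jh^{-1}]}.
\end{equation}
Exchanging the roles of $(x_1,x_2,a)$ and $(z_1,z_2,b)$ proves \eqref{both} when
its right side is nonzero. Hence it holds for all $i$, $j$, and $h$ with
$s(h)\le K^6$.

Let $c(h)$ be the common value in \eqref{both}, and put $c(h)=0$ if $s(h)>K^6$. The
left side is right $U$-invariant in $h$, and the right side is left $U$-invariant.
So $c\in\Hk$, and $a=c(x_1-x_2)$. Since $\|a\|^2\le2\|t\|^2$, corollary
\ref{faithful} gives $\sum c(h)^2\le\|t\|^2$. Finally, the right side of
\eqref{both} shows that $c$ depends only on $z_1$ and $z_2$. Fix $z_1,z_2,x_2$ so
that (a) and (b) hold for a set $V_0$ of points $x_1$ of measure at least $1/2$.
Then $t-c$ kills $x-x_2$ for all $x\in V_0$, and the proposition follows.
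\end{proof}

\subsection{The Remaining Points}
\begin{proof}[Proof of theorem \ref{rigidity}]
Take $c$ and $V_0$ from proposition \ref{matching}, and suppose that $t'=t-c$ is
nonzero. We have $\|t'\|\le2K^2$. The group $t'^*X$ is stable under the $T_n$, and
is generated by the vectors $\xi=t'^*(y-y')$, each supported on $O(K^4)$ points.
The function $\langle\xi,x\rangle$ is constant for $x\in V_0$, and the constant is
zero because $\xi$ has small support. So the union $V_1$ of the supports of the
elements of $t'^*X$ satisfies $0<\mu(V_1)\le1/2$.

Choose a prime $q\nmid N$ between $K^5$ and $2K^5$. Let $x\in V_1$, and take a
generator $\xi$ whose support contains $x$. Write $T_q[x]$ as a sum of $q+1$
points. If one of them is outside $V_1$, then it cancels in $T_q\xi$, so it also
occurs in $T_q[x']$ for another point $x'$ of the support of $\xi$. By lemma
\ref{short}(1), the number of such summands is at most
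\[ \sum_{x'}\langle T_qx,T_qx'\rangle=\sum_{x'}r_{q^2}(x,x')\ll K^4. \]
Hence $\zeta=\sum_{x\in V_1}[x]/\gamma_x$ satisfies
$\langle T_q\zeta,\zeta\rangle\ge(q-O(K^4))\|\zeta\|^2$. But the bound for $T_q$ on
$X$ gives
\[ \langle T_q\zeta,\zeta\rangle\le
   \bigl((q+1)\mu(V_1)+2\sqrt q\bigr)\|\zeta\|^2, \]
which is a contradiction.
\end{proof}

\begin{cor}
\label{primelevel}
Let $N$ be a large prime. Let $t$ be an endomorphism of $J_0(N)$, and let $\|t\|$
be the largest absolute value of an eigenvalue of $t$ on cusp forms. If
$\|t\|\le N^{\delta_1}$, then there are integers $a_n$ and $b_n$ such that
\[ t=\sum_n(a_n+b_nw_N)C_n,\qquad \sum_n(a_n^2+b_n^2)\deg C_n\le\|t\|^2. \]
\end{cor}
\begin{proof}
We have $t\in\TT$ by \cite{Maz}, and $\TT$ acts faithfully on $X$ by self-adjoint
operators. The double cosets of $U$ act as $C_n$ and $\Pi C_n$ with $(n,N)=1$, and
each contains $\deg C_n=n\prod_{q\mid n}(1+1/q)$ cosets. Finally $\Pi$ acts as
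$-w_N$ (see \cite[\S3]{Rib}).
\end{proof}

\section{Lower Bounds for Modular Abelian Varieties}
\label{Varieties}

\subsection{Modular Exponent}
\begin{thm}
\label{exponent}
Let $f$ be a newform whose level $N$ is large and exactly divisible by some prime,
and let $A=A_f$. If $\mexp_A\le N^{\delta_1}$, then
\begin{enumerate}
\item $\mexp_A$ is even;
\item only one prime divides $N$ exactly;
\item every newform of level $N$ with the same local components as $f$ at the
primes dividing $N$ is a Galois conjugate of $f$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $p$ be the largest prime dividing $N$ exactly, and put $n=\mexp_A$. By lemma
\ref{transfer} and theorem \ref{rigidity}, $ne_A$ acts on $X$ as some nonzero
$c\in\Hk$. The element $c^2-nc$ kills $X$, and is supported on elements of size at
most $K^{12}$. By corollary \ref{faithful} it is zero. So $c/n$ is an idempotent of
the abstract algebra $\Hk\otimes\QQ$.

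The involution $\Pi$ acts on the simple Hecke module $e_AX\otimes\QQ$ by a sign
$\epsilon$. By corollary \ref{faithful}, $\Pi c=\epsilon c$, so
$c=(1+\epsilon\Pi)c_0$ with $c_0\in\Hk$. Then
\[ n^{k-1}c=c^k=2^{k-1}(1+\epsilon\Pi)c_0^k \]
for every $k\ge1$. As $c\ne0$, this proves (1).

A newform of level $N$ spans a line in $X\otimes\CC$, on which $\Hk$ acts by a
character. Apply to $c/n$ the character of $\bigotimes_{q\mid N}\Hk_q$ attached to
$f$. The result is an idempotent in the polynomial ring $\CC[T_q:q\nmid N]$, so it is
a constant, and evaluating at $f$ shows that it is $1$. Hence $e_A$ is nonzero on
every newform as in (3), which proves (3).

Suppose that another prime $q<p$ divides $N$ exactly, and write
$\Hk=\Hk_q\otimes\Hk'$. For $z\in\CC^\times$, let $I_z$ be the two-dimensional
$\Hk_q$-module of Iwahori fixed vectors in the unramified principal series of
$\mathrm{PGL}_2(\QQ_q)$ with parameter $z$. Let $X'$ be the analogue of $X$ at level
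$N/q$. Then $X'\otimes\CC$ is the sum of its Hecke eigenspaces $E$, which are
$\Hk'$-modules. For each $E$, some $I_z\otimes E$ occurs in $X\otimes\CC$ as a space
of oldforms, and so is killed by $c$. The rank of the idempotent $c/n$ on
$I_z\otimes E$ is its trace, which is continuous in $z$. Therefore $c$ kills
$I_z\otimes X'$ for every $z$.

The image of $c$ in $\End(I_z)\otimes\Hk'$ is thus a matrix whose entries kill $X'$.
These entries are supported on elements of size at most $K^6$. Since $N/q>\sqrt N$,
corollary \ref{faithful} applies at level $N/q$, and shows that they vanish. But the
local component of $f$ at $q$ is an unramified twist of the Steinberg
representation, so its character of $\Hk_q$ is a subquotient of some $I_z$. Then $c$
kills the line of $f$, a contradiction. This proves (2).
\end{proof}

\subsection{Modular Number}
Recall that $g$, the rank of $X$, is the dimension of the $p$-new part of $J_0(N)$.

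\begin{thm}
\label{number}
There is an absolute constant $\delta>0$ with the following property. Let $N$ be
large and exactly divisible by $p$, let $A$ be any new quotient of $J_0(N)$, and put
$d=\min(\dim A,\,g-\dim A)$. Then
\[ n_A\ge\left(\frac dg+N^{-\delta}\right)^{-2d}. \]
\end{thm}

The index in lemma \ref{transfer} equals $[X:(X\cap eX)\oplus(X\cap(1-e)X)]$, so it
is unchanged when $e$ is replaced by $1-e$. We may therefore fix a rational
orthogonal projector $e$ on $X\otimes\RR$, of rank $1\le d\le g/2$, that commutes
with the $T_n$. Put $\Lambda=X\cap eX$. Extend $e$ to $\RR[V]$ by zero on the
orthogonal complement of $X$, and let $(e_{xy})$ be its matrix in the orthonormal
basis $[x]/\sqrt{\gamma_x}$. Then $\sum e_{xx}=\sum e_{xy}^2=d$.

The first lemma is the determinantal case of the entropy inequality of \cite{AOV},
combined with integrality.

\begin{lemma}
\label{entropy}
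The Gram determinant of $\Lambda$ satisfies
\[ \det\Lambda\ge\Bigl(\frac1d\sum_xe_{xx}^2\Bigr)^{-d}. \]
\end{lemma}
\begin{proof}
Let $M$ be the matrix whose rows are a basis of $\Lambda$ in the orthonormal
coordinates. By the Cauchy-Binet formula,
\[ P(z)=\frac{\det(M\,\mathrm{diag}(z_x)\,M^{\mathrm T})}{\det\Lambda}
       =\sum_{|S|=d}p_S\prod_{x\in S}z_x, \]
where the $p_S$ form a probability distribution on the subsets of $V$ of size $d$.
The squares of the minors of $M$ are integers, so every nonzero $p_S$ is at least
$1/\det\Lambda$. Differentiating at $z=(1,\dots,1)$ shows that $x\in S$ with
probability $e_{xx}$.

Choose $S$ at random, and put $z_x=1/e_{xx}$ for $x\in S$ and $z_x=0$ otherwise. Every
variable that occurs in $P$ then has mean $1$. Since $\log\det$ is concave,
\[ 0\ \ge\ \mathbb E\log P(z)\ \ge\ -\log\det\Lambda+\sum_xe_{xx}\log(1/e_{xx}). \]
Jensen's inequality with the weights $e_{xx}/d$ finishes the proof.
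\end{proof}

The second lemma says that the diagonal of $e$ is nearly flat. For small $d$ we use
the amplifier of Iwaniec and Sarnak \cite{IS}. For large $d$ it is a form of quantum
ergodicity on graphs (compare \cite{BLL}).

\begin{lemma}
\label{flat}
With $\delta_2=1/3000$, we have $\sum_xe_{xx}^2\le d\,(d/g+N^{-\delta_2})$.
\end{lemma}
\begin{proof}
Let $\PP$ be the set of primes $q\nmid N$ between $Y$ and $2Y$.

First suppose that $d\le N^{1/50}$, and take $Y=N^{1/20}$. Let
$\varphi\in X\otimes\RR$ be a unit eigenvector with eigenvalues $a_q$. The operator
$T=\sum_{q\in\PP}(a_qT_q-T_{q^2})/q$ multiplies $\varphi$ by $|\PP|$. Expand
$\|Tx\|^2$ using the Hecke relations and lemma \ref{short}(1). A pair of equal primes
contributes $O(1)$, and a pair of distinct primes contributes $O(1/Y)$. So
$\|Tx\|^2\ll|\PP|$, and $\langle\varphi,x\rangle^2\ll1/|\PP|$. It follows that
$e_{xx}\ll d/|\PP|\ll N^{-1/50}$ for all $x$, which suffices.

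Now suppose that $d>N^{1/50}$, and take $Y=N^{1/2000}$. Call $x$ special if $R_x$
contains a nonscalar element of norm at most $(2Y)^6$. By lemma \ref{short}(3) there
are $O(N^{1/100})$ special points. Put
\[ \Delta_q(x)=(q+1)e_{xx}-\sum_ye_{yy}, \]
where $y$ runs over the $q+1$ summands of $T_q[x]$. We always have
$\Delta_q(x)\ll q$. If $x$ is not special, then these summands $y$, and the $q(q+1)$
summands $z$ of $(T_{q^2}-1)[x]$, are distinct and have $\gamma_y=\gamma_z=1$.
Comparing the diagonal entries of $T_qeT_q=eT_q^2$ then gives
\[ \Delta_q(x)=\sum_{y\ne y'}e_{yy'}-\sum_ze_{xz}. \]

Each pair of points on the right is joined by a non-backtracking path of two
$q$-steps, and the pair determines both $q\in\PP$ and the path. Indeed, a second path
would give a nonscalar element of norm at most $(2Y)^4$ in the order of the first
point, and hence one of norm at most $(2Y)^6$ in $R_x$. So as $q$ and the nonspecial
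point $x$ vary, each entry of $e$ appears at most twice. By the Cauchy-Schwarz
inequality,
\[ \sum_{q\in\PP}\sum_{x\in V}\frac{\Delta_q(x)^2}{q^2}\ll d+|\PP|N^{1/100}. \]
Since $T_q$ has norm at most $2\sqrt q$ on $X$, each inner sum is
\[ \gg\ \min_{a\in\RR}\sum_x(e_{xx}-a)^2=\sum_xe_{xx}^2-\frac{d^2}{g+1}. \]
This quantity is therefore $O(d/|\PP|+N^{1/100})$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{number}]
By lemma \ref{transfer}, it is enough to show that $\ell=[eX:\Lambda]$ satisfies
$\ell^{-1/d}\le d/g+N^{-\delta}$. Since $\Lambda$ is saturated in $\ZZ[V]$, its dual
lattice $\Lambda^*$ is spanned by the vectors $e[x]/\gamma_x$. Let $k$ be the number
of $x$ with $\gamma_x>1$, so that $k\ll N^\eps$ by lemma \ref{short}(3). Then
$[\Lambda^*:e\ZZ[V]]\le12^{\min(d,k)}$. Also $[e\ZZ[V]:eX]\le12m$, because $e$ kills
the divisor $\sum(12/\gamma_x)[x]$ of degree $12m$. As
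$[\Lambda^*:\Lambda]=\det\Lambda$, lemmas \ref{entropy} and \ref{flat} give
\[ \ell^{-1/d}\le\Bigl(\frac dg+N^{-\delta_2}\Bigr)
   \bigl(12^{\min(d,k)}\cdot12m\bigr)^{1/d}. \]
If $d\ge\sqrt N$, the last factor is at most $1+N^{-1/3}$. If
$10/\delta_2\le d<\sqrt N$, the whole right side is at most $N^{-\delta_2/2}$.

It remains to treat $d<10/\delta_2$, where it suffices to show that
$\ell>N^{\delta_1}$. Otherwise theorem \ref{rigidity} applies to $\ell e$, and
corollary \ref{faithful} gives $\|\ell e(x_1-x_2)\|\ge1$ on a set of pairs of measure
$1-o(1)$. But the mean of $\|\ell e(x_1-x_2)\|^2$ is at most $4\ell^2d/m=o(1)$. So the
theorem holds with $\delta=\delta_1\delta_2/10$.
\end{proof}

\begin{remark}
Let $N$ be prime, and let $A$ be the Jacobian of $X_0(N)/w_N$. It is a new quotient,
since $w_N$ has a fixed point. Here $d=\dim A=g/2+O(N^{1/2+\eps})$, and $\psi$ is
multiplication by $2$. So $n_A=2^{2d}$, while theorem \ref{number} gives
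$n_A\ge(2-o(1))^{2d}$.
\end{remark}

\subsection{Square Free Level}
For semistable varieties, theorem \ref{exponent} takes the following form.

\begin{thm}
\label{semistable}
There are absolute constants $\delta>0$ and $N_0$ such that, for every newform $f$ of
square free level $N\ge N_0$, exactly one of the following holds for $A=A_f$.
\begin{enumerate}
\item The modular exponent of $A$ is greater than $N^\delta$, and hence so is its
congruence exponent.
\item $N$ is prime, $A$ is one of the two quotients $J_0(N)/(w_N\mp1)J_0(N)$, and the
modular exponent of $A$ is $2$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that $\mexp_A\le N^\delta$, where $\delta\le\delta_1$. By theorem
\ref{exponent}(2), $N$ is prime. The local component at $N$ is then determined by the
sign of $w_N$, so by part (3) all newforms with the sign of $f$ are conjugate. This
identifies $A$. On $\ker\psi=A^\vee\cap\ker\phi$ the involution $w_N$ acts both as $1$
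and as $-1$, so $\mexp_A$ divides $2$. By part (1) it equals $2$.
\end{proof}

For a large prime $N$, then, an Atkin-Lehner eigenspace of $J_0(N)$ is simple as soon
as one of its simple factors has modular exponent at most $N^\delta$. Whether this
happens infinitely often is not decided here. It would also be interesting to find the
best value of $\delta$, and to treat the levels in which every prime occurs at least
twice. At such levels the new quotients have no toric reduction, and modular symbols
would have to take the place of the Brandt module.

\end{document}
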